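\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\ft{\mathfrak t}
\def\fg{\mathfrak g}
\def\V{\mathcal V}
\def\D{\mathcal D}
\def\ZP{\mathcal Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Symp}{Symp}

\begin{document}
\title{Roots and edges of a moment polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda bounded the compact Lie groups that extend the torus action on a symplectic toric manifold in terms of the moment polytope, and constructed a maximal one. We give a short proof of his theorem, disconnected groups included. If the reflection in a root moves a vertex of the polytope, then the root is, up to sign, an edge vector at that vertex. Minimizing the coroot over the polytope then determines the values of the root on all facet normals. Neither cohomology nor the classification of root systems is used.
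\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$ on which an $n$-dimensional torus $T$ acts effectively with moment map $\mu\colon M\to\ft^*$. Such a \emph{symplectic toric manifold} can be recovered from the polytope $P=\mu(M)$ by Delzant's theorem \cite{delz88}. Masuda \cite{masu10} showed how $P$ controls the compact Lie groups $G$ with $T\subset G\subset\Symp(M,\omega)$.

His result involves two invariants. Let $v_1,\dots,v_m\in\ft$ be the primitive inward normals to the facets of $P$. The first invariant is the set $R(P)$ of those $\alpha\in\ft^*$ for which there are indices $i,j$ with
\begin{equation}\label{root}
\langle\alpha,v_i\rangle=1,\qquad \langle\alpha,v_j\rangle=-1,\qquad \langle\alpha,v_k\rangle=0\quad(k\ne i,j).
\end{equation}
The second is the group $\Aut(P)$ of automorphisms $\rho$ of $T$ such that $\rho^*(P)$ is a translate of $P$. Conjugation on $T$ gives a homomorphism
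\[
\D\colon N_G(T)\to\Aut(P),
\]
where $N_G(T)$ is the normalizer of $T$ in $G$. We write $\Delta(G)\subset\ft^*$ for the set of roots of $G$ with respect to $T$.

\begin{theo}[{\cite[Theorem 1.1]{masu10}}]\label{main}
Let $G$ be a compact Lie subgroup of $\Symp(M,\omega)$ which contains $T$.
\begin{enumerate}
\item $R(P)$ is a root system, all of whose irreducible subsystems are of type A.
\item $\Delta(G)$ is a subsystem of $R(P)$. In particular its irreducible factors are of type A.
\item If $\Delta(G)=R(P)$ and $\D$ is onto, then no compact Lie subgroup of $\Symp(M,\omega)$ contains $G$ properly.
\item The two hypotheses of {\rm (3)} hold for some compact Lie subgroup $G_{\max}$ of $\Symp(M,\omega)$ containing $T$.
\end{enumerate}
\end{theo}

\begin{rema}
The theorem makes no claim about uniqueness of $G_{\max}$ up to conjugacy, and we do not address that question. See \cite{wiem14} for a partial answer.
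\end{rema}

The definition of $R(P)$ goes back to the roots of Demazure \cite{dema70}, and the main point of the theorem is (2). In \cite{masu10} this is derived from Wiemeler's computation of the trace of a Weyl reflection on the equivariant cohomology $H^2_T(M)$ \cite[Lemma 2.1]{wiem12}. That computation shows that a root is a multiple of an element of $R(P)$, and the multiples are then compared by means of Cartan integers. The same trace computation is the key lemma in the generalization to torus manifolds by Kuroki and Masuda \cite{ku-ma17}. Independently of Masuda, McDuff and Tolman \cite[Proposition 5.5]{mc-to10} found a maximal compact \emph{connected} subgroup. They show that the Weyl group consists of symmetries of $P$ which survive parallel displacements of the facets.

Our proof of (2) uses only the tangent representations at the fixed points and the convexity of $P$, and it gives the inclusion $\Delta(G)\subset R(P)$ with no rescaling of roots. Orbits of $T$-fixed points were also studied in \cite[Section 3]{wiem12}, together with the classification of subgroups of maximal rank. We need only to know whether a single one-parameter subgroup moves the point. The passage from this local fact to \eqref{root} is the optimality test of linear programming.

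The other parts are shortened versions of known arguments. For (1) we embed $R(P)$ in $\R^m$ as in \cite[Section 2]{ku-ma17}, but use an equivalence relation in place of Dynkin diagrams. The deduction of (3) from (2) is Masuda's, with a shorter proof that $T$ is its own centralizer. The group in (4) comes from unitary transformations of the Delzant model, as in \cite{masu10, mc-to10}; compare Cox \cite{cox95} in the algebraic setting. We define it in one step as a normalizer, which avoids the computation in the cohomology ring made in \cite{masu10}.

Section~\ref{sect:2} states the facts that we take from Delzant's work and treats the normalizer of $T$. Parts (1) and (2) of Theorem~\ref{main} are proved in Sections~\ref{sect:3} and~\ref{sect:4}, and parts (3) and (4) in Section~\ref{sect:5}. Apart from Delzant's results, we use only the principal orbit theorem and basic facts on maximal tori and roots.

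In what follows, a compact Lie subgroup of $\Symp(M,\omega)$ means a compact Lie group acting smoothly, effectively and symplectically on $M$. We add a constant to $\mu$ so that \emph{the center of mass of $P$ is the origin}. Then $\Aut(P)$ consists of the $\rho$ with $\rho^*(P)=P$.

\section{The moment polytope and the normalizer of the torus}\label{sect:2}

Let $\Lambda\subset\ft$ be the kernel of the exponential map. An element $u$ of the dual lattice $\Lambda^*$ defines the character $\chi^u(\exp v)=e^{2\pi\sqrt{-1}\langle u,v\rangle}$. Write
\[
P=\{u\in\ft^*\mid \ell_k(u)\ge0\ \ (k=1,\dots,m)\},\qquad \ell_k(u)=\langle u,v_k\rangle-a_k,
\]
where $P_k=P\cap\{\ell_k=0\}$ are the distinct facets and $v_k\in\Lambda$ is primitive. We use the following results of \cite{delz88}; see also \cite{guil94}.

\begin{enumerate}
\item[(D1)] For each vertex $q$, the $v_k$ with $q\in P_k$ form a basis of $\Lambda$. The elements of the dual basis point along the edges issuing from $q$, and we call them the \emph{edge vectors} at $q$.
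\item[(D2)] The fibers of $\mu$ are the $T$-orbits. The fiber over a vertex $q$ is a fixed point $x$, and $T_xM$ is the sum of the real two-dimensional representations given by $\chi^\beta$, where $\beta$ runs over the edge vectors at $q$.
\item[(D3)] Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, let $\V\colon(S^1)^m\to T$ be the epimorphism whose differential sends $e_k$ to $v_k$, and put $K=\Ker\V$. Define
\[
\ell=(\ell_1,\dots,\ell_m),\quad \Phi(z)=(|z_1|^2,\dots,|z_m|^2),\quad \ZP=\Phi^{-1}(\ell(\ft^*))\subset\C^m.
\]
Then $K$ acts freely on the compact manifold $\ZP$, and $M$ can be identified $T$-equivariantly with $\ZP/K$. The pullback of $\omega$ to $\ZP$ is the restriction of a constant multiple of the standard symplectic form of $\C^m$.
\end{enumerate}

An element $\rho\in\Aut(P)$ permutes the facets and preserves primitivity in $\Lambda$. So there is a permutation $\sigma$ such that
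\begin{equation}\label{perm}
\ell_k\circ\rho^*=\ell_{\sigma(k)}\quad\text{and}\quad\rho_*(v_k)=v_{\sigma(k)}\qquad\text{for all $k$.}
\end{equation}

Suppose that $g\in\Symp(M,\omega)$ normalizes $T$, and put $\rho_g(t)=gtg^{-1}$. Then $\rho_g^*\circ\mu\circ g$ is a moment map for the action $t\mapsto g^{-1}\rho_g(t)g=t$, so it differs from $\mu$ by a constant. Its image $\rho_g^*(P)$ has center of mass $0$, so the constant vanishes:
\begin{equation}\label{equiv}
\rho_g^*(\mu(gx))=\mu(x)\qquad(x\in M).
\end{equation}
In particular $\rho_g\in\Aut(P)$, and $\D$ is the map $g\mapsto\rho_g$.

\begin{lemm}\label{cent}
If $G$ is a compact Lie subgroup of $\Symp(M,\omega)$ containing $T$, then the centralizer of $T$ in $G$ is $T$. In particular $T$ is a maximal torus of $G$.
\end{lemm}

\begin{proof}
Let $g\in G$ commute with $T$, and let $A$ be the closed abelian subgroup generated by $g$ and $T$. By the principal orbit theorem \cite[Chapter IV, Section 3]{bred72}, the stabilizers in $A$ of the points of a dense subset of $M$ are all conjugate, hence equal. This common stabilizer acts trivially on $M$, so it is trivial. Let $x$ be one of these points. By \eqref{equiv} and (D2) we have $gx=tx$ for some $t\in T$, and therefore $g=t$.
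\end{proof}

\section{Subsystems of $R(P)$}\label{sect:3}

Since the $v_k$ generate $\Lambda$, the set $R(P)$ lies in $\Lambda^*$, and the linear part of $\ell$,
\[
L\colon\ft^*\to\R^m,\qquad L(u)=(\langle u,v_1\rangle,\dots,\langle u,v_m\rangle),
\]
is injective. Condition \eqref{root} reads $L(\alpha)=e_i-e_j$. For such an $\alpha$, the reflection
\[
r_\alpha(u)=u-\langle u,v_i-v_j\rangle\alpha
\]
corresponds under $L$ to the exchange of the $i$-th and $j$-th coordinates, so it preserves $R(P)$. Thus $R(P)$ is a root system in its span, for the scalar product induced from $\R^m$. A \emph{subsystem} is a subset $\Psi$ which is stable under $r_\alpha$ for all $\alpha\in\Psi$.

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Given a subsystem $\Psi$, write $i\sim j$ if $i=j$ or $e_i-e_j\in L(\Psi)$. The exchange of $i$ and $j$ takes $e_i-e_j$ to $e_j-e_i$, and it takes $e_j-e_k$ to $e_i-e_k$ for $k\ne i,j$. So $\sim$ is an equivalence relation. Hence $L(\Psi)$ is the orthogonal union, over the equivalence classes $I$, of the systems $\{e_i-e_j\mid i,j\in I,\ i\ne j\}$ of type $A_{|I|-1}$.
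\end{proof}

\section{Roots as edge vectors}\label{sect:4}

Let $G$ be as in Theorem~\ref{main} and fix $\alpha\in\Delta(G)$. Let $V_\alpha\subset\fg$ be the real plane whose complexification is the sum of the root spaces of $\alpha$ and $-\alpha$. It is an irreducible real representation of $T$. We recall from \cite[Chapter IV, Section 6]{knap02} that the Weyl reflection in $\alpha$ is induced by an element $g=\exp X\in N_G(T)$ with $X\in V_\alpha$. That is, $s:=\rho_g^*$ is given by
\[
s(u)=u-h(u)\alpha,\qquad h(u):=\langle u,\alpha^\vee\rangle,\qquad h(\alpha)=2,
\]
where $\alpha^\vee\in\ft$ is the coroot. By \eqref{equiv} we have $\mu\circ g=s\circ\mu$ and $s(P)=P$.

\begin{lemm}\label{edge}
If $q$ is a vertex of $P$ with $h(q)\ne0$, then $\alpha$ or $-\alpha$ is an edge vector at $q$.
\end{lemm}

\begin{proof}
Let $x$ be the fixed point over $q$. Since $s(q)\ne q$, the element $\exp X$ moves $x$, so the vector field of $X$ does not vanish at $x$. Evaluation of vector fields at $x$ is therefore a non-zero $T$-equivariant linear map $V_\alpha\to T_xM$. It is injective because $V_\alpha$ is irreducible, and the lemma follows from (D2).
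\end{proof}

\begin{prop}\label{key}
There is exactly one index $i$ with $\langle\alpha,v_i\rangle>0$, and for this index $\langle\alpha,v_i\rangle=1$.
\end{prop}

\begin{proof}
Such an index exists because $P$ is bounded. Fix a vertex $p$ at which $h$ attains its minimum on $P$. We show that every $i$ with $\langle\alpha,v_i\rangle>0$ satisfies $\langle\alpha,v_i\rangle=1$ and $p\in P_i$.

For $u\in P_i$ we have
\[
0\le\ell_i(s(u))=-h(u)\langle\alpha,v_i\rangle,
\]
so $h\le0$ on $P_i$. The facet $P_i$ is not contained in the hyperplane $h=0$, which passes through the interior point $0$ of $P$. Hence, if $q$ is a vertex of $P_i$ at which $h|_{P_i}$ is minimal, then $h(q)<0$.

By Lemma~\ref{edge}, one of $\pm\alpha$ is an edge vector at $q$. Since $\langle\alpha,v_i\rangle>0$, it must be $\alpha$, and it is the edge vector dual to $v_i$. Thus $\langle\alpha,v_i\rangle=1$. The other edge vectors $\beta$ at $q$ point along edges of $P_i$, so $h(\beta)\ge0$ by the choice of $q$. The coordinates of $p-q$ in the basis of edge vectors are the numbers $\ell_k(p)\ge0$ with $q\in P_k$, and the coefficient of $\alpha$ is $\ell_i(p)$. Therefore
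\[
0\ge h(p)-h(q)\ge 2\,\ell_i(p)\ge0,
\]
and $p\in P_i$ as claimed.

Finally $h(p)\le h(q)<0$, so one of $\pm\alpha$ is an edge vector at $p$ too. Hence only one facet $P_k$ through $p$ has $\langle\alpha,v_k\rangle\ne0$, and $i$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Proposition~\ref{key}, applied to the roots $\alpha$ and $-\alpha$, gives \eqref{root} for some $i$ and $j$. So $\alpha\in R(P)$. By \eqref{perm}, the vector $(\rho_g)_*(v_i)=v_i-\alpha^\vee$ is one of the $v_k$. As $\alpha$ takes the value $-1$ on it, it is $v_j$. Thus $\alpha^\vee=v_i-v_j$, so $r_\alpha$ is the Weyl reflection $s$ and preserves $\Delta(G)$. The assertion about irreducible factors follows from (1).
\end{proof}

\begin{exam}
The symmetry $s(P)=P$ alone would not suffice. The square $[-1,1]^2$ is preserved by the exchange of coordinates, which is a reflection along $(1,-1)$. This reflection moves the vertex $(1,-1)$, where both edges are parallel to the axes. By Lemma~\ref{edge} it is not the reflection in a root of any $G$.
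\end{exam}

\section{Maximality and the group $G_{\max}$}\label{sect:5}

\begin{proof}[Proof of Theorem~\ref{main} (3)]
Let $H$ be a compact Lie subgroup of $\Symp(M,\omega)$ containing $G$. By (2) we have $\Delta(H)\subset R(P)=\Delta(G)$. Since $T$ is a maximal torus of both groups, $\dim H\le\dim G$, and so they have the same identity component $G^0$.

Let $y\in H$. The maximal torus $yTy^{-1}$ of $G^0$ is conjugate to $T$ in $G^0$, so $g_1y$ normalizes $T$ for some $g_1\in G^0$. Since $\D\colon N_G(T)\to\Aut(P)$ is onto, $g_2g_1y$ centralizes $T$ for some $g_2\in N_G(T)$. Lemma~\ref{cent} for $H$ gives $g_2g_1y\in T$, whence $y\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (4)]
In the notation of (D3), consider
\[
\tilde G=\{A\in\U(m)\mid A(\ZP)=\ZP,\ AKA^{-1}=K\}.
\]
This closed subgroup of $\U(m)$ contains $(S^1)^m$ and acts symplectically on $M=\ZP/K$. Let $f\colon\tilde G\to\Symp(M,\omega)$ be the action and $G_{\max}$ its image. This is a compact Lie subgroup, and it contains $T$ because $f=\V$ on $(S^1)^m$.

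Let $\alpha\in R(P)$ with $L(\alpha)=e_i-e_j$. Then
\begin{equation}\label{char}
\chi^\alpha(\V(c))=c_ic_j^{-1}\qquad\text{for $c\in(S^1)^m$.}
\end{equation}
In particular $c_i=c_j$ on $K$, so the group $\U(2)$ acting on the coordinates $z_i,z_j$ commutes with $K$. It changes $\Phi(z)$ only by multiples of $e_i-e_j=L(\alpha)$, a vector parallel to the affine space $\ell(\ft^*)$. So it preserves $\ZP$ and lies in $\tilde G$. Hence the matrix units $E_{ij}$ and $E_{ji}$ belong to the complexified Lie algebra of $\tilde G$. The differential $f_*$ sends $[E_{ij},E_{ji}]=E_{ii}-E_{jj}$ to a non-zero multiple of $v_i-v_j\ne0$, so $f_*(E_{ij})\ne0$. By \eqref{char} this vector has weight $\alpha$. Thus $R(P)\subset\Delta(G_{\max})$, and equality holds by (2).

Let $\rho\in\Aut(P)$, take $\sigma$ as in \eqref{perm}, and let $A$ be the permutation matrix with $Ae_k=e_{\sigma(k)}$. The two identities in \eqref{perm} give
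\[
A\,\ell(\rho^*(u))=\ell(u)\qquad\text{and}\qquad\V(AcA^{-1})=\rho(\V(c))
\]
for $u\in\ft^*$ and $c\in(S^1)^m$. Since $\Phi(Az)=A\Phi(z)$, the first equation shows that $A$ preserves $\ZP$. The second shows that $A$ normalizes $K$, so that $A\in\tilde G$, and that $f(A)\,t\,f(A)^{-1}=\rho(t)$ for all $t\in T$. Hence $\D(f(A))=\rho$, and $\D$ is onto.
\end{proof}

\end{document}
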